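\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[Generic failure of substitution rigidity]
{Rigid polynomials of degree five and the generic failure of
substitution rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Freudenburg, Kikteva constructed for each
$m\ge3$ a rigid polynomial in $m$ variables that is not
substitution-rigid. Her examples have degree quadratic in $m$. We show
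that degree five suffices for every $m$, and that such polynomials are
the rule. A very general polynomial of degree $d\ge5$ in $m\ge4$
variables is rigid, and it is substitution-rigid if and only if
$d\ge m$. We also give an exact criterion for substitution rigidity of
all Newton-nondegenerate polynomials. As a consequence of the rigidity
theorem, a very general projective hypersurface of degree at least five
and dimension at least three contains no cylinder. We give explicit
smooth examples over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic zero, and
let $\KK[x]=\KK[x_1,\dots,x_m]$. We write LND for locally nilpotent
$\KK$-derivation. A $\KK$-algebra is \emph{rigid} if it has no nonzero
LND. A nonconstant polynomial $P\in\KK[x]$ is called
\begin{itemize}
\item \emph{rigid} if no nonzero LND of $\KK[x]$ annihilates $P$;
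\item \emph{substitution-rigid} if, for every affine $\KK$-domain $B$,
every LND $D$ of $B$ and all algebraically independent
$a_1,\dots,a_m\in B$, the condition $P(a_1,\dots,a_m)\in\Ker D$ implies
$a_1,\dots,a_m\in\Ker D$.
\end{itemize}
Substitution rigidity implies rigidity. Freudenburg
\cite[Question 11.9]{F} asked whether the converse holds. In this paper
a \emph{counterexample} is a rigid polynomial that is not
substitution-rigid.

\subsection*{Previous results}
The answer is positive for irreducible polynomials in two variables
\cite{KML} and for binomials \cite{K26a}. Kikteva \cite{K26b} proved
that an irreducible counterexample exists for each $m\ge3$, and that
one can take $B$ to be a polynomial ring in $m$ variables and $D$ a
partial derivative. Her example for $m=3$ is $x_1^2+x_2^3+x_3^3$. The
others are built from it and have degree $6$ for $m=4$ and degree
$3(m-2)(m-3)$ for $m\ge5$. None of them is homogeneous in the standard
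grading.

Call $P=M_1+\dots+M_r$ \emph{separated} if the $M_j$ are nonconstant
monomials and each variable occurs in exactly one of them. (Nonzero
coefficients can be absorbed by rescaling the variables.) Let $e_i$ be
the exponent of $x_i$ in $P$. For $r\ge3$, Kikteva
\cite[Theorem 3.3]{K23} proved that $\sum_i1/e_i\le1/(r-1)$ is
sufficient for substitution rigidity. Arzhantsev \cite{A} determined
which factorial separated trinomial hypersurfaces are rigid.

Rigidity of the affine cone over a projective variety is governed by
\emph{cylinders}, that is, nonempty open subsets $Z\times\Aff^1$ with
$Z$ affine \cite{KPZ,CPPZ}. Cones over smooth cubic surfaces are rigid
\cite{CPW}. For large $m$, the best result I know for smooth
hypersurfaces comes from non-ruledness. Improving a bound of Koll\'ar
\cite{Ko}, Fiammengo \cite{Fi} showed that a very general complex
hypersurface of degree $d\ge2\lceil m/3\rceil$ in $\PP^{m-1}$, $m\ge5$,
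is not ruled. It therefore has no cylinder and a rigid cone. Stable
irrationality of very general hypersurfaces is now known in bounded
degree in all dimensions (see \cite{Q} and its references), but to my
knowledge it is not known to exclude cylinders; compare the questions
in \cite[\S1]{CPPZ}.

\subsection*{New results}
Let $m\ge3$ and $d\ge5$. Put $\varepsilon=1$ for odd $m$ and
$\varepsilon=0$ for even $m$. For $d\ne6$, let $\alpha$ be the least
integer $\ge2$ coprime to $d$, and put $\beta=d-\alpha$. Since $\ZZ/d$
has a unit other than $\pm1$, we have $\beta\ge2$. Define
\[
F_{m,d}=\sum_{i=1}^{\lfloor m/2\rfloor}x_{2i-1}^{\alpha}x_{2i}^{\beta}
+\varepsilon x_m^d\quad(d\ne6),
\qquad
F_{m,6}=\bigl(x_m-(1-\varepsilon)x_{m-1}\bigr)F_{m,5}.
\]
Thus $F_{m,5}=x_1^2x_2^3+x_3^2x_4^3+\dots+\varepsilon x_m^5$.

The first theorem gives the full conclusion of \cite{K26b} in a degree
independent of $m$.

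\begin{theorem}\label{thm:five}
For every $m\ge5$ the quintic form $F_{m,5}$ is an irreducible
counterexample. For $m=4$, so is $x_1^2x_2^3+x_3^2+x_4^3$. In each case
substitution rigidity fails with $B$ a polynomial ring in $m$ variables
and $D$ a partial derivative.
\end{theorem}

A form is \emph{nonsingular} if its partial derivatives have no common
zero in $\KK^m\setminus\{0\}$. The following is the main result.

\begin{theorem}\label{thm:generic}
Let $m\ge4$ and $d\ge5$. Let $P\in\KK[x]$ have degree $d$, leading form
$H$, and arbitrary terms of lower degree. Assume that either
\begin{enumerate}
\item[(i)] the $\binom{m+d-1}{d}$ coefficients of $H$ are algebraically
independent over $\QQ$, or
\item[(ii)] $H\in\ZZ[x]$ is nonsingular and $H\equiv F_{m,d}\pmod p$
for some prime $p>d$.
\end{enumerate}
Then $P$ is irreducible and rigid, and the algebra $\KK[x]/(P)$ is
rigid. Moreover, $P$ is substitution-rigid if and only if $d\ge m$.
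\end{theorem}

Suppose that $5\le d<m$. Over $\mathbb C$, case (i) shows that every
polynomial of degree $d$ outside a countable union of hypersurfaces in
the space of coefficients is a counterexample. Over any $\KK$, case
(ii) shows that counterexamples are Zariski dense in that space. Both
statements also hold for forms. An explicit form satisfying (ii) is
\begin{equation}\label{eq:explicit}
\sum_{i=1}^{\lfloor m/2\rfloor}
\bigl(7x_{2i-1}^5+x_{2i-1}^2x_{2i}^3+7x_{2i}^5\bigr)+\varepsilon x_m^5 .
\end{equation}

We next state the criterion for substitution rigidity. For
$w\in\ZZ_{\ge0}^m$ put $|w|=\sum_iw_i$. Let $\deg_wP$ be the degree of
$P$ when $x_i$ has weight $w_i$, and let $P_w$ be the sum of the terms
of that degree. Call $P$ \emph{nondegenerate} if $P_w$ has no critical
point in $(\KK^\times)^m$ whenever $\deg_wP>0$. This is a form of
Kouchnirenko's Newton nondegeneracy.

For a separated polynomial $M_1+\dots+M_r$, let $\mu_j$ be the minimum
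and $g_j$ the greatest common divisor of the exponents of the variables
occurring in $M_j$.

\begin{theorem}\label{thm:criterion}
Let $P\in\KK[x]$ be nonconstant.
\begin{enumerate}
\item[(a)] If $P$ is substitution-rigid, then $\deg_wP\ge|w|$ for all
$w\in\ZZ^m_{\ge0}$. If $P$ is nondegenerate, the converse holds.
\item[(b)] If the leading form of $P$ is nonsingular, then $P$ is
substitution-rigid if and only if $\deg P\ge m$.
\item[(c)] A separated polynomial is substitution-rigid if and only if
$\sum_{j=1}^r1/\mu_j\le1$.
\item[(d)] A separated polynomial with $r\ge2$ and pairwise coprime
$g_j$ is a counterexample if and only if all $\mu_j\ge2$ and
$\sum_{j=1}^r1/\mu_j>1$.
\end{enumerate}
\end{theorem}

Part (c) replaces the sufficient condition from \cite{K23} by an exact
one. There are two further consequences.

\begin{corollary}\label{cor:cyl}
Let $m\ge5$, $d\ge5$, and let $H$ satisfy \textup{(i)} or
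\textup{(ii)}. Then the smooth hypersurface $\{H=0\}\subset\PP^{m-1}$
contains no cylinder. In particular, a very general complex
hypersurface of degree at least $5$ and dimension at least $3$ contains
no cylinder.
\end{corollary}

\begin{corollary}\label{cor:forms}
A homogeneous counterexample in $m$ variables exists if and only if
$m\ge4$.
\end{corollary}

I do not know whether counterexamples of degree $3$ or $4$ exist for
all $m$.

\subsection*{Sources of the methods}
The proof of rigidity has two steps. First, the hypersurface
$F_{m,d}=0$ is rigid, also modulo large primes. Here we use
homogenization of additive group actions \cite{DHM} and gradings by
finite cyclic groups, an idea taken from \cite{DFM,ChD}. The resulting
Proposition~\ref{prop:sep} extends Arzhantsev's rigidity theorem from
three monomials to any number. Second, additive group actions on cones
survive specialization. This step is modelled on Koll\'ar's use of
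Matsusaka's specialization theorem for ruledness \cite{Ko}.

Failure of substitution rigidity amounts to covering the generic fibre
of $P$ by images of $\Aff^1$. The gap between such coverings and
cylinders was exhibited by Dubouloz and Kishimoto \cite{DK}. Our
criterion combines a Tsen--Lang parameter count with an elementary
version of the usual obstruction from logarithmic volume forms.

\section{Substitution rigidity}

A \emph{witness} for $P$ consists of a field $L\supseteq\KK$ and a
tuple $a=(a_1,\dots,a_m)\in L[t]^m$ such that the $a_i$ are
algebraically independent over $\KK$, not all of them lie in $L$, and
$P(a)\in L$. We write $\partial_i=\partial/\partial x_i$.

\begin{lemma}\label{lem:witness}
$P$ fails to be substitution-rigid if and only if it has a witness.
\end{lemma}

\begin{proof}
Suppose that $B$, $D$ and $a$ violate the definition. Then $D\ne0$.
Choose $t\in B$ with $Dt\ne0=D^2t$, and put $A=\Ker D$. The local slice
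theorem \cite[Principle 11(d)]{F} says that $B_{Dt}$ is the polynomial
ring $A_{Dt}[t]$. So $B\subseteq L[t]$ and $B\cap L=A$, where $L$ is
the fraction field of $A$. Thus $a$ is a witness.

Conversely, given a witness, let $A\subseteq L$ be the $\KK$-algebra
generated by the coefficients of the $a_i$. Take $B=A[t]$ and
$D=\partial/\partial t$.
\end{proof}

\begin{lemma}\label{lem:count}
If $\deg_wP<|w|$ for some $w\in\ZZ^m_{\ge0}$, then $P$ has a witness.
\end{lemma}

\begin{proof}
Let $L$ be an algebraic closure of the rational function field
$\KK(u_1,\dots,u_m)$. Put $a_i=u_i+\sum_{j=1}^{w_i}c_{ij}t^j$, with
$|w|$ unknowns $c_{ij}$. Then
\[
P(a)=P(u)+\sum_{n=1}^{\deg_wP}E_n(c)\,t^n ,
\]
where $E_n\in L[c]$ and $E_n(0)=0$. The system $E_n=0$ has the solution
$c=0$ and has fewer equations than unknowns. By Krull's height theorem
its solution set has positive dimension, so there is a nonzero solution
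over $L$. For this solution some $a_i$ is nonconstant and
$P(a)=P(u)\in L$. The $a_i$ are algebraically independent over $\KK$
because their values $u_i$ at $t=0$ are.
\end{proof}

\begin{lemma}\label{lem:jac}
Let $a$ be a witness for $P$, and put $w_i=\deg_ta_i$. Then
\[
\deg_t(\partial_iP)(a)\le|w|-w_i-1\qquad(1\le i\le m).
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is finitely generated over $\KK$. The element
$u_0=P(a)$ is transcendental over $\KK$. Extend it to a transcendence
basis $u_0,\dots,u_s$ of $L/\KK$. The derivations
$\delta_j=\partial/\partial u_j$ extend to $L$, and then
coefficientwise to $L[t]$. They do not raise the degree in $t$.

Since the $a_i$ are algebraically independent and the characteristic is
zero, the row vectors $\delta_0a,\dots,\delta_sa,\partial_ta$ span
$L(t)^m$. Let $h$ be the column vector with entries
$h_i=(\partial_iP)(a)$. Differentiating $P(a)=u_0$ gives
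\[
(\delta_0a)h=1,\qquad(\partial_ta)h=0,\qquad(\delta_ja)h=0\quad(j\ge1).
\]
As $\partial_ta\ne0$, the rows $\delta_0a$ and $\partial_ta$ are
linearly independent. Add $m-2$ of the other rows to obtain a square
matrix $J$ over $L[t]$ with first row $\delta_0a$ and $\det J\ne0$.
Then $Jh=(1,0,\dots,0)^{\mathsf T}$. Cramer's rule gives
$h_i\det J=\pm\Delta_i$, where $\Delta_i$ is the minor obtained by
deleting the first row and column $i$.

Each entry in column $j$ has degree at most $w_j$, and the entry in the
row $\partial_ta$ has degree at most $w_j-1$. Hence
$\deg_th_i\le\deg_t\Delta_i\le|w|-w_i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(a)--(c)}]
By the Nullstellensatz, nondegeneracy and nonsingularity persist over
every extension field of $\KK$.

(a) The first assertion follows from Lemmas~\ref{lem:witness}
and~\ref{lem:count}. Now let $P$ be nondegenerate, let $a$ be a
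witness, and put $w_i=\deg_ta_i$. We show that $\deg_wP<|w|$. Since
$|w|>0$, we may assume that $\deg_wP>0$. Let $b\in(L^\times)^m$ be the
vector of leading coefficients of the $a_i$. For some $i$ we have
$(\partial_iP_w)(b)\ne0$. This is the coefficient of $t^{\deg_wP-w_i}$
in $(\partial_iP)(a)$. Lemma~\ref{lem:jac} gives $\deg_wP\le|w|-1$.

(b) Let $d=\deg P$ and let $H$ be the leading form. If $d<m$, apply (a)
with $w=(1,\dots,1)$. Conversely, let $a$ be a witness, put
$n=\max_i\deg_ta_i\ge1$, and let $b\in L^m\setminus\{0\}$ be the
coefficient of $t^n$ in $a$. For some $i$ we have
$(\partial_iH)(b)\ne0$, so $(\partial_iP)(a)$ has degree $n(d-1)$.
Lemma~\ref{lem:jac} gives $n(d-1)\le n(m-1)-1$. Hence $d<m$.

(c) Each $P_w$ is a sum of some of the $M_j$, so one of its partial
derivatives is a nonzero multiple of a monomial. Thus $P$ is
nondegenerate. The weights of the variables occurring in $M_j$ add up
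to at most $(\deg_wP)/\mu_j$. Therefore
\[
|w|\le(\deg_wP)\sum_j1/\mu_j .
\]
Equality is attained with $\deg_wP=N:=\prod_j\mu_j$: in each $M_j$ give
weight $N/\mu_j$ to one variable of exponent $\mu_j$, and weight $0$ to
the others. The claim now follows from (a).
\end{proof}

\section{Rigidity of separated polynomials in any characteristic}

To reduce modulo $p$ we replace LNDs by additive group actions. Let $k$
be any field. An \emph{exponential map} on a $k$-algebra $B$ is a
$k$-algebra homomorphism $\varphi\colon B\to B[t]$, written
$\varphi(b)=\sum_nD_n(b)t^n$, such that
\begin{equation}\label{eq:iter}
D_0=\mathrm{id},\qquad D_iD_j=\binom{i+j}{i}D_{i+j}.
\end{equation}
It \emph{fixes} $b$ if $\varphi(b)=b$, and it is \emph{trivial} if it
fixes every element. We call $B$ \emph{rigid} if all its exponential
maps are trivial. In characteristic zero, exponential maps correspond
to LNDs through $D_n=D^n/n!$, so this agrees with the earlier
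definition.

Put $q=1$ if $\operatorname{char}k=0$, and $q=\operatorname{char}k$
otherwise. Write $\deg_\varphi b=\deg_t\varphi(b)$. The next two lemmas
are standard; we include the proofs.

\begin{lemma}\label{lem:basic}
Let $\varphi$ be an exponential map on a domain $B$.
\begin{enumerate}
\item[(a)] If $n\ge1$, $D_nb\ne0$ and $c$ divides $D_nb$, then
$\deg_\varphi c<\deg_\varphi b$. In particular, $b$ does not divide
$D_nb$.
\item[(b)] If $b$ is not fixed, the least $n\ge1$ with $D_nb\ne0$ is a
power of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On nonzero elements, $\deg_\varphi$ is nonnegative and additive under
multiplication. By \eqref{eq:iter},
$\deg_\varphi D_nb\le\deg_\varphi b-n$. This proves (a). In (b) we have
$\binom niD_nb=D_iD_{n-i}b=0$ for $0<i<n$. All these binomial
coefficients therefore vanish in $k$, which forces $n$ to be a power
of $q$.
\end{proof}

\begin{lemma}\label{lem:homog}
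Let $B$ be a finitely generated $k$-algebra graded by
$\Gamma\cong\ZZ^s$. Put $B_\gamma=0$ for
$\gamma\in(\Gamma\otimes\QQ)\setminus\Gamma$. If $\varphi$ is a
nontrivial exponential map on $B$, there are $\tau\in\Gamma\otimes\QQ$
and a nontrivial exponential map $\varphi'=\sum D'_nt^n$ with
$D'_n(B_\gamma)\subseteq B_{\gamma+n\tau}$ for all $n$ and $\gamma$.
Moreover, $\varphi'$ fixes every homogeneous element fixed
by $\varphi$.
\end{lemma}

\begin{proof}
Order $\Gamma\otimes\QQ\cong\QQ^s$ lexicographically. Choose finitely
many homogeneous generators $y_i$, of degrees $\gamma_i$. Let $\tau$ be
the largest of the finitely many vectors $(\gamma-\gamma_i)/n$ such
that $n\ge1$ and $D_ny_i$ has a nonzero component of degree $\gamma$.

The rule $D_n(bc)=\sum_jD_j(b)D_{n-j}(c)$ shows that, for
$b\in B_\gamma$, all components of $D_nb$ have degree at most
$\gamma+n\tau$. Let $D_n'b$ be the component of degree exactly
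$\gamma+n\tau$, and extend $D'_n$ linearly. Taking components of the
largest permitted degree in the product rule and in \eqref{eq:iter}
shows that $\varphi'$ is an exponential map. It is nontrivial by the
choice of $\tau$. The last assertion is clear from the definition.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $F=M_1+\dots+M_r\in k[x]$ be separated, with $r\ge2$ and with
$g_1,\dots,g_r$ pairwise coprime. Suppose that each exponent $e_i$ is
at least $2$ and is coprime to $q$. Then
\begin{enumerate}
\item[(a)] $k[x]/(F)$ is a rigid domain;
\item[(b)] every exponential map on $k[x]$ that fixes $F$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a torsion-free grading.}
Let $v_j\in\ZZ^m$ be the exponent vector of $M_j$. These vectors have
disjoint supports, and modulo any prime at most one of them vanishes.
So, modulo any prime, the relations $\sum c_jv_j=0$ and $\sum c_j=0$
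force all $c_j$ to vanish. In other words, $v_2-v_1,\dots,v_r-v_1$ are
linearly independent modulo every prime. They are therefore part of a
basis of $\ZZ^m$, and the group
\[
\Gamma=\ZZ^m/\langle v_2-v_1,\dots,v_r-v_1\rangle
\]
is free. It grades $k[x]$, and $F$ is homogeneous.

It also follows that the elements $y_j=M_j/M_1$, $j\ge2$, are part of a
system of coordinates of the Laurent polynomial ring $k[x^{\pm1}]$.
Hence $F/M_1=1+y_2+\dots+y_r$ is irreducible in that ring. No variable
divides $F$, so $F$ is irreducible in $k[x]$.

Let $B=k[x]/(F)$ in case (a), and $B=k[x]$ in case (b). In both cases
$B$ is a $\Gamma$-graded domain in which every $x_i$ is nonzero.
Suppose that $B$ has a nontrivial exponential map $\varphi$ that fixes
the image of $F$. By Lemma~\ref{lem:homog} we may assume that
$D_n(B_\gamma)\subseteq B_{\gamma+n\tau}$.

\smallskip
\emph{Step 2: at most one variable is not fixed.}
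For each variable $x_i$ that is not fixed, let $n_i\ge1$ be least with
$b_i:=D_{n_i}x_i\ne0$. Then $b_i$ is homogeneous of degree
$\deg_\Gamma x_i+n_i\tau$, and $n_i$ is a power of $q$. Since such an
$i$ exists, $\tau\in\Gamma[1/q]$.

The $i$-th coordinate of each $v_j$ is $0$ or $e_i$. So reducing the
$i$-th coordinate modulo $e_i$ is well defined on $\Gamma$. As $q$ is
invertible modulo $e_i$, this gives a homomorphism
\[
\chi_i\colon\Gamma[1/q]\to\ZZ/e_i .
\]
If $\chi_i(\gamma)\ne0$, then every monomial of degree $\gamma$
involves $x_i$, and so $B_\gamma\subseteq x_iB$.

Suppose that $x_i$ is not fixed. By Lemma~\ref{lem:basic}(a) it does
not divide $b_i$. Hence $1+n_i\chi_i(\tau)=0$, and $\chi_i(\tau)$ is a
unit of $\ZZ/e_i$. Suppose that another variable $x_j$ is not fixed
either. Then $\chi_i(\deg_\Gamma b_j)=n_j\chi_i(\tau)$ is a unit, and
it is nonzero because $e_i\ge2$. So $x_i$ divides $b_j$, and
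Lemma~\ref{lem:basic}(a) gives $\deg_\varphi x_i<\deg_\varphi x_j$.
Exchanging $i$ and $j$ gives the opposite inequality, a contradiction.

\smallskip
\emph{Step 3: conclusion.}
Exactly one variable is not fixed. Hence exactly one of the
$\varphi(M_j)$ has positive degree in $t$, and so their sum
$\varphi(F)$ has positive degree. This contradicts the assumption that
$F$ is fixed.
\end{proof}

\begin{proposition}\label{prop:model}
Let $m\ge4$ and $d\ge5$, and let $k$ have characteristic $0$ or
characteristic $p>d$. Then $k[x]/(F_{m,d})$ is rigid.
\end{proposition}

\begin{proof}
For $d\ne6$ the exponents of $F_{m,d}$ lie between $2$ and $d$. All
$g_j$ equal $1$, except that one equals $d$ when $m$ is odd. So
Proposition~\ref{prop:sep}(a) applies.

For $d=6$ write $F_{m,6}=\ell F$, where $F=F_{m,5}$ and
$\ell=x_m-(1-\varepsilon)x_{m-1}$. The ring $B=k[x]/(\ell F)$ has the
two minimal primes $(\ell)$ and $(F)$, whose intersection is zero. Let
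$\varphi$ be an exponential map on $B$, and let $\mathfrak p$ be one of
these primes. The ideal $\varphi^{-1}(\mathfrak pB[t])$ is prime, and
setting $t=0$ shows that it lies in $\mathfrak p$. It therefore equals
$\mathfrak p$. So all $D_n$ preserve $\mathfrak p$, and $\varphi$
induces an exponential map on $B/\mathfrak p$.

The induced map on $B/(F)$ is trivial by the case $d=5$. In
$B/(\ell)=k[x_1,\dots,x_{m-1}]$ the image of $F$ is $F_{m-1,5}$, and
all $D_n$ preserve the ideal it generates. By
Lemma~\ref{lem:basic}(a), $F_{m-1,5}$ is fixed. By
Proposition~\ref{prop:sep}(b), the induced map on $B/(\ell)$ is
trivial too. Thus $D_n(B)\subseteq(\ell)\cap(F)=0$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(d)}]
By part (c), it is enough to show that $P$ is rigid exactly when all
$\mu_j\ge2$. Sufficiency is Proposition~\ref{prop:sep}(b). Suppose
instead that, after renumbering, $x_1$ has exponent $1$ in $M_1$ and
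$x_2$ occurs in $M_2$. Then
$(M_1/x_1)\partial_2-(\partial_2M_2)\partial_1$ is a nonzero triangular
derivation, hence an LND, and it annihilates $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The polynomials are irreducible and rigid by
Proposition~\ref{prop:sep}. It remains to give the substitutions. In
both cases $D=\partial/\partial t$.

For $m\ge5$ write $F_{m,5}=x_1^2x_2^3+x_3^2x_4^3+G(x_5,\dots,x_m)$. Let
$u'=(u_6,\dots,u_m)$ and $B=\KK[u_1,u_2,u_3,u_4,t,u']$. Put
\[
h=4u_1^6u_2^6u_3,\qquad v=u_4-\frac{G(ht,u')-G(0,u')}{h}\in B,
\]
and define
\[
a=\bigl(u_2^3(u_3+v),\ u_1^2,\ u_1^3(u_3-v),\ -u_2^2,\ ht,\ u'\bigr).
\]
Then $a_1^2a_2^3+a_3^2a_4^3=hv$. Hence $F_{m,5}(a)=hu_4+G(0,u')$ lies
in $\Ker D$, while $Da_5=h\ne0$. The elements $u_1$, $u_2$, $u_3$, $v$,
$t$, $u'$, $u_4$ are, in this order, seen to be algebraic over
$\KK(a)$. So $\KK(a)$ has transcendence degree $m$, and the $a_i$ are
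algebraically independent.

For $m=4$ take $B=\KK[u_1,u_2,u_3,t]$, $h=4u_1^6u_2$, $v=u_3-h^2t^3$
and
\[
a=\bigl(u_2-v,\ -u_1^2,\ u_1^3(u_2+v),\ ht\bigr).
\]
Then $a_1^2a_2^3+a_3^2+a_4^3=hv+h^3t^3=hu_3$ and $Da_4\ne0$. Algebraic
independence follows as before.
\end{proof}

\section{Specialization and the main theorem}

\begin{proposition}\label{prop:spec}
Let $\OO$ be a valuation ring of $\KK$ with residue field $k$. Let
$H\in\OO[x]$ be a form of positive degree whose reduction
$\bar H\in k[x]$ is nonzero. If $k[x]/(\bar H)$ is rigid, then so is
$\KK[x]/(H)$.
\end{proposition}

\begin{proof}
Put $S=\OO[x]/(H)$ and $B=S\otimes_\OO\KK=\KK[x]/(H)$. We first check
that $S\to B$ is injective. Suppose that $Hf\in\OO[x]$ with
$0\ne f\in\KK[x]$. Write $f=cf_0$, where $c\in\KK$ and $f_0\in\OO[x]$
has nonzero reduction. Then $Hf_0$ has nonzero reduction, so one of its
coefficients is a unit. Hence $c\in\OO$ and $f\in\OO[x]$, as required.

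Each graded piece of $S$ is thus a finitely generated torsion-free
module over a valuation ring, and so is free. Fix an $\OO$-basis of
$S$. It is also a $\KK$-basis of $B$.

Suppose that $\varphi=\sum D_nt^n$ is a nontrivial exponential map on
$B$. Consider the pairs $(c,n)$ in which $n\ge1$ and $c$ is a nonzero
coordinate of some $D_nx_i$ in this basis. They form a finite nonempty
set. Let $\nu$ be the valuation, and choose a pair $(c_0,n_0)$ that
minimizes $\nu(c)/n$. Choose $\lambda\in\KK$ with $\lambda^{n_0}=c_0$.

The operators $D'_n=\lambda^{-n}D_n$ define another exponential map
$\varphi'$. All coordinates of all $D'_nx_i$ lie in $\OO$, and one
coordinate of some $D'_{n_0}x_i$ equals $1$. Since the $x_i$ generate
$S$ over $\OO$, we get $\varphi'(S)\subseteq S[t]$. Reducing modulo the
maximal ideal gives an exponential map on
$S\otimes_\OO k=k[x]/(\bar H)$. It is nontrivial because of the
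coordinate equal to $1$. This contradicts the hypothesis.
\end{proof}

The next lemma is standard; for its second half see also
\cite[Remark 2]{K26a}.

\begin{lemma}\label{lem:lead}
Let $P\in\KK[x]$ be nonconstant with leading form $H$. If $\KK[x]/(H)$
is rigid, then the algebra $\KK[x]/(P)$ and the polynomial $P$ are
rigid.
\end{lemma}

\begin{proof}
Filter $B=\KK[x]/(P)$ by the images $B_{\le n}$ of the polynomials of
degree at most $n$. The associated graded ring is $\KK[x]/(H)$. Let $D$
be a nonzero LND of $B$, and let $e$ be the least integer with
$Dx_i\in B_{\le1+e}$ for all $i$. Then $D(B_{\le n})\subseteq
B_{\le n+e}$, so $D$ induces a derivation of degree $e$ of the graded
ring. It is locally nilpotent because $D$ is, and nonzero because $e$
is minimal. This contradiction shows that $B$ is rigid.

Now let $D$ be a nonzero LND of $\KK[x]$ with $DP=0$. Write $D=P^sD'$,
where $D'$ is a derivation of $\KK[x]$ and $s$ is maximal. Then $D'P=0$
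and $D^n=P^{sn}(D')^n$, so $D'$ is an LND. It induces a nonzero LND of
$B$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $R\subset\KK$ be the subring generated by the coefficients of $H$.
There are a prime $p>d$ and a homomorphism $R\to\mathbb F_p$ that
carries $H$ to $F_{m,d}$ modulo $p$. In case (ii) this is the
hypothesis. In case (i), $R$ is a polynomial ring over $\ZZ$ in the
coefficients of $H$, so any $p>d$ will do.

By Chevalley's extension theorem \cite[Theorem 10.2]{Ma}, there is a
valuation ring $\OO$ of $\KK$ that contains $R$ and whose maximal ideal
meets $R$ in the kernel of this homomorphism. Its residue field $k$ has
characteristic $p$, and $\bar H=F_{m,d}$ in $k[x]$. By
Propositions~\ref{prop:model} and~\ref{prop:spec}, the algebra
$\KK[x]/(H)$ is rigid. By Lemma~\ref{lem:lead}, so are $\KK[x]/(P)$
and $P$.

The form $H$ is nonsingular in case (i) as well, because the
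discriminant is a nonzero polynomial over $\ZZ$ in the coefficients. A
nonsingular form in at least three variables is irreducible, so $P$ is
irreducible. The last assertion is Theorem~\ref{thm:criterion}(b).
\end{proof}

Let us check that the form \eqref{eq:explicit} satisfies (ii). It is
congruent to $F_{m,5}$ modulo $7$. The partial derivatives of
$7y^5+y^2z^3+7z^5$ are $y(35y^3+2z^3)$ and $z^2(3y^2+35z^2)$. A common
zero other than the origin would have $yz\ne0$, $(y/z)^3=-2/35$ and
$(y/z)^2=-35/3$. Then $(y/z)^6$ would be both a positive and a negative
rational number. So \eqref{eq:explicit} is nonsingular.

\section{Cylinders and homogeneous counterexamples}

We need one direction of the criterion of Kishimoto, Prokhorov and
Zaidenberg \cite{KPZ}. We recall the argument in the cases used here.

\begin{lemma}\label{lem:cyl}
Let $X$ be a projective space or a smooth hypersurface of dimension at
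least $3$, with homogeneous coordinate ring $S$. If $U\subset X$ is a
cylinder, there are a nonzero LND $D$ of $S$ and a nonzero homogeneous
$G\in\Ker D$ of positive degree with $\{G\ne0\}\subseteq U$.
\end{lemma}

\begin{proof}
Write $U=Z\times\Aff^1$. Since $Z$ is smooth, $\Pic U=\Pic Z$. After
shrinking $Z$ we may therefore assume that $\OO_X(1)$ is trivial on
$U$. The complement of the affine open set $U$ is a divisor. The
variety $X$ is projectively normal, and $\Pic X$ is generated by
$\OO_X(1)$ by the Grothendieck--Lefschetz theorem. So $U=\{G\ne0\}$ for
some homogeneous $G\in S$.

A trivialization of $\OO_X(1)$ on $U$ gives
$S_G=\KK[U][s^{\pm1}]=\KK[Z][s^{\pm1}][t]$. The element $G$ is a unit
of this ring, so $\partial_tG=0$. For large $N$ the LND $G^N\partial_t$
maps the generators of $S$ into $S$. Its restriction to $S$ is the
required $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyl}]
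By Theorem~\ref{thm:generic}, the ring $\KK[x]/(H)$ is rigid. Apply
Lemma~\ref{lem:cyl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
For $m\ge5$ use Theorem~\ref{thm:five}. For $m=4$ let $P$ be any
nonsingular cubic form. The ring $\KK[x]/(P)$ is rigid by \cite{CPW},
so $P$ is rigid by Lemma~\ref{lem:lead}. It is not substitution-rigid
by Theorem~\ref{thm:criterion}(b).

For the converse, recall that the kernel of an LND of a domain contains
all factors of its nonzero elements \cite[Principle 1(a)]{F}. A rigid
form in $m\le2$ variables has $m$ linearly independent linear factors,
so it is substitution-rigid.

Finally, let $P$ be a ternary form with a witness $a\in L[t]^3$. The
map $t\mapsto[a(t)]\in\PP^2$ is not constant. Otherwise $a=f(t)b$ with
$f\in L[t]$ and $b\in L^3$, and $P(a)\in L^\times$ would force $f$ to
be constant. Let $Y$ be the spectrum of the $\KK$-algebra generated by
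the coefficients of $a$ and by $P(a)^{-1}$. Then $a$ defines a dominant
morphism
\[
Y\times\Aff^1\longrightarrow V:=\PP^2\setminus\{P=0\}
\]
that is nonconstant on a general line $\{y\}\times\Aff^1$. A smooth
affine surface covered in this way by images of $\Aff^1$ has
logarithmic Kodaira dimension $-\infty$. By the theorem of Miyanishi,
Sugie and Fujita, such a surface contains a cylinder; see \cite{MS} and
\cite[Ch.~2, Theorem 2.1.1]{Mi}. Lemma~\ref{lem:cyl} now gives a
nonzero LND $D$ of $\KK[x]$ and a nonzero $G\in\Ker D$ that vanishes on
$\{P=0\}$. Then $P$ divides a power of $G$. Hence $DP=0$, and $P$ is
not rigid.
\end{proof}

\end{document}
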